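# Optimal Estimation of Unstable Limit Cycles from a Single Noisy Decay

Claude

*Autonomous unpublished manuscript*

## Abstract

An unstable limit cycle can be estimated from one trajectory decaying to a stable equilibrium by extrapolating the logarithmic decrement. That procedure has no error bound, requires one dominant mode, and may report cycles that do not exist. This study gives a least-squares estimator for analytic systems that provably converges as the noise level $\varepsilon$ tends to zero, and determines the accuracy that any method can reach. Consider a single-degree-of-freedom system with damping ratio $\zeta$, analytic in a ball of radius $R$. A hyperbolic cycle of amplitude $A<R$ is located with error at most
$$
(A/R)^{(1-o(1))N},\qquad N=\sqrt{\frac{2\log(1/\varepsilon)}{\pi\arcsin\zeta}} .
$$
No method can improve the constant in $N$, even for the subcritical Hopf normal form. In dimension $d$, for almost every oscillatory spectrum and almost every perturbation, the error is at most $\exp(-c(\log 1/\varepsilon)^{1/d})$, and the power $1/d$ is optimal for systems with $d/2$ oscillating modes. Modal interaction is allowed, and no transient is discarded.

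## 1 Introduction

Habib [1] estimates an unstable limit cycle (ULC) by fitting a parabola to the logarithmic decrement of a free decay and finding the amplitude at which the parabola vanishes. The numerical results in [1] are good, but three limitations are stated there. The decrement need not be quadratic, so the error is uncontrolled. Cycles are predicted beyond the fold, where none exist. Modal interaction in systems with several degrees of freedom (DoF) is left open.

Recoveries from perturbations are also used to forecast bifurcations [2, 3] and to fit reduced models on spectral submanifolds [4, 5]. On the theoretical side, Boullé et al. [6] study when one experiment identifies the coefficients of a finite dictionary. Shumaylov et al. [7] characterize when an exact trajectory determines an analytic vector field, and observe that a planar spiral does. Their main stability theorem concerns mixing systems and measures the error against an invariant measure. For a free decay, that measure is concentrated at the equilibrium.

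Noisy analytic continuation in one variable obeys power laws in $\varepsilon$ [8, 9]. These do not apply here, because one curve is too thin a subset of the phase space. Closer to our problem are the estimates for polynomials on a fixed piece of an exponential curve [10, 11], where Diophantine conditions also arise. To our knowledge, neither a convergence rate nor a matching lower bound was known for locating a ULC of a general analytic system from one noisy decay. This study provides both.

Section 2 explains the mechanism. Section 3 defines the estimator and proves its error bounds. Optimality is then established for the Hopf normal form, including the constant (Sect. 4), and for a system of interacting modes (Sect. 5). Section 6 discusses the scope of the results.

## 2 Fundamental idea

Near the equilibrium, an analytic function of the state evolves along a free decay as a sum of exponentials $e^{-\mu_kt}$. Here
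$$
\mu_k=-(k_1\lambda_1+\dots+k_d\lambda_d),\tag{1}
$$
and the $\lambda_j$ are the eigenvalues of the equilibrium. Each exponential carries one Taylor coefficient of the function, in linearizing coordinates. If the $\mu_k$ are distinct, the signal therefore contains all the coefficients. In particular, the combination tones produced by modal interaction carry the coupling terms.

We accordingly regard the change of the whole state over a time window as a generalized decrement, and fit it as a function of the state. The accuracy at the ULC depends on how many exponentials can be separated in the presence of noise. Their exponents are the poles of a Laplace transform, so this becomes a question in potential theory. For one DoF it has an explicit answer: the limit of resolution is a hyperbola in the complex plane, whose asymptotes make the angle $\arcsin\zeta$ with the imaginary axis.

## 3 Unstable limit cycle estimation

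Let $B_R$ be the open Euclidean ball of radius $R$ in $\mathbb C^d$. We use (1) for all real vectors $k$, and for index vectors we write $|k|=\sum|k_j|$. The system $\dot x=f(x)$ is unknown and satisfies the following assumption.

**(A1)** The field $f$ is holomorphic and bounded in $B_R$, real at real points, and $f(0)=0$. All decay rates $a_j=-\operatorname{Re}\lambda_j$ are positive, and $\lambda_{1,2}=-a_1\pm i\omega$ with $\omega>0$. The observed trajectory $x(t)\not\equiv0$ stays in $B_R$ and tends to $0$.

Put $L=\log(1/\varepsilon)$. The data are a real continuous record $y$ with
$$
|y(t)-x(t)|\le\varepsilon,\qquad 0\le t\le L^2+1 .
$$
Nothing else is assumed about the noise. For a sampled signal, the interpolation error counts as part of $\varepsilon$.

For $g=\sum g_kx^k$, let
$$
\|g\|^2=\sum_k\frac{(d-1)!\,k!}{(d-1+|k|)!}R^{2|k|}|g_k|^2 .
$$
This is the mean square of $g$ over the sphere $\partial B_R$, so $\|g\|\le\sup_{B_R}|g|$. By the Cauchy–Schwarz inequality, the homogeneous part of degree $l$ satisfies
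$$
|g^{(l)}(x)|\le\binom{l+d-1}{d-1}^{1/2}\|g\|\,(|x|/R)^l .\tag{2}
$$

**The estimator.** Among real polynomial vector fields $g$ of degree at most $L^2$, let $\hat f$ minimize
$$
J(g)=\int_0^{L^2}\Big|y(t+1)-y(t)-\int_t^{t+1}g(y(s))\,ds\Big|^2dt+\varepsilon^2\|g\|^2 .\tag{3}
$$
The estimated cycles are the periodic orbits of $\hat f$.

Minimizing (3) amounts to solving one linear system, and uses only $y$, $\varepsilon$ and $R$. The procedure is model-free in the sense that no form of the equations is assumed. Regression in integral form is a standard device [12]; our contribution is the analysis of its accuracy and optimality.

All limits below are for $\varepsilon\to0$, uniformly over the noise. Positive constants $C,c$ may depend on the system, on $x(0)$ and on fixed auxiliary parameters, but not on $\varepsilon$. The Hausdorff distance is denoted by $d_H$.

### 3.1 Single-DoF systems

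For $d=2$, let $\zeta=a_1/|\lambda_1|$ be the damping ratio, and set
$$
\kappa=\frac\pi2\arcsin\zeta,\qquad N=(L/\kappa)^{1/2}.\tag{4}
$$

**Theorem 1.** *Let $d=2$ and assume (A1).*

*(i) For each $r<R$, we have $\|\hat f-f\|_{C^1(B_r)}\le(r/R)^{(1-o(1))N}$.*

*(ii) Let $\Gamma$ be a hyperbolic periodic orbit of $f$ with amplitude $A=\max_\Gamma|x|<R$. For small $\varepsilon$, the field $\hat f$ has a periodic orbit $\hat\Gamma$ of the same stability type with*
$$
d_H(\hat\Gamma,\Gamma)\le(A/R)^{(1-o(1))N}.
$$

*(iii) Let $\mathcal K$ be a compact set of real initial conditions whose trajectories stay in $B_R$ and tend to $0$. For small $\varepsilon$, no periodic orbit of $\hat f$ meets $\mathcal K$.*

Part (iii) excludes spurious cycles beyond a fold, where the equilibrium is globally attracting. The size of the perturbation enters (i) and (ii) only through the $o(1)$ term.

The theorem covers the oscillator with nonlinear damping in [1], with any $R$. There $\zeta=0.05$, so $N\approx3.57\sqrt L$. It also covers the mass-on-moving-belt system for trajectories and cycles in the slip region, where the field is the restriction of an entire function.

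### 3.2 Larger dimensional systems

For $d\ge3$ we need two further assumptions. The first concerns the spectrum.

**(A2)** For all nonzero $m\in\mathbb Z^d$ we have $\mu_m\ne0$, and $\log^+(1/|\mu_m|)=o(|m|^d)$ as $|m|\to\infty$.

This holds for almost every spectrum, since the Borel–Cantelli lemma gives even a polynomial lower bound for $|\mu_m|$.

Poincaré's theorem states that a holomorphic field with nonresonant eigenvalues in the left half-plane is locally biholomorphically conjugate to its linear part [13]. Hence, after rescaling, there are a biholomorphic map $\Phi$ from the unit polydisc onto a neighborhood of $0$ in $B_{R/2}$, with $\Phi(0)=0$, and a time $t_0$ such that
$$
x(t_0+t)=\Phi(c_1e^{\lambda_1t},\dots,c_de^{\lambda_dt}),\qquad |c_j|\le\tfrac12,\quad t\ge0.\tag{5}
$$

**(A3)** Every mode is excited: $c_j\neq0$ for all $j$.

This excludes a null set of initial conditions. For $d=2$, both (A2) and (A3) follow from (A1). For $d\ge3$, put $a_+=\max_ja_j$ and
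$$
\kappa=\frac{\pi\,a_+^d}{d\,(d-2)!\;\omega\,a_1\,a_3\cdots a_d},\qquad N=(L/\kappa)^{1/d}.\tag{6}
$$

**Theorem 2.** *Let $d\ge3$ and assume (A1)–(A3). Then all conclusions of Theorem 1 hold with $N$ given by (6).*

No spectral gap and no weak coupling are required. The ULC need not surround the equilibrium or lie on a spectral submanifold. The pitch-and-plunge airfoil of [1] is covered whenever (A2) and (A3) hold for its decay.

### 3.3 Proof of convergence

We prove both theorems together. Let $\mathbb H$ be the right half-plane, with Green function
$$
G_{\mathbb H}(s,p)=\log\frac{|s+\bar p|}{|s-p|}.
$$
Define a domain $W\subset\mathbb H$ and a function $b$ on $(0,\infty)^d$ as follows.

- For $d=2$, put $\phi=\arcsin\zeta$. The domain $W$ lies between the imaginary axis and the hyperbola branch $\{|\lambda_1|\sin(\phi+iv):v\in\mathbb R\}$, and $b(\xi)=2\sqrt{\xi_1\xi_2}$.
- For $d\ge3$, the domain $W$ is the strip $0<\operatorname{Re}s<a_+$, and $b(\xi)=\operatorname{Re}\mu_\xi/a_+$.

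In both cases $b(\xi)\le|\xi|$, and $\mu_\xi\in W$ exactly when $\xi$ belongs to $\Sigma=\{b<1\}$. For $d=2$ this follows from (8) below.

Let $G_W\le G_{\mathbb H}$ be the Green function of $W$, and let $u(s)$ be the harmonic measure of the imaginary axis in $W$. Set
$$
U(s)=\int_\Sigma G_{\mathbb H}(s,\mu_\xi)\,d\xi,\qquad V(s)=\int_\Sigma G_W(s,\mu_\xi)\,d\xi .
$$

**Lemma 1.** *The function $\kappa u-V$ has a positive lower bound on each compact subset of $W\cup\{0\}$. For $d=2$, moreover,*
$$
U\le\kappa\ \text{ on }\mathbb H,\qquad U=\kappa\ \text{ on }\mathbb H\setminus W.\tag{7}
$$

*Proof.* Let $d=2$ and substitute $\xi_{1,2}=\frac b2e^{\mp v}$. Then
$$
\mu_\xi=b|\lambda_1|\sin(\phi+iv),\qquad d\xi=\tfrac b2\,db\,dv .\tag{8}
$$
Consider
$$
\vartheta_b(s)=\min\Big\{\phi,\ \operatorname{Re}\arcsin\frac{s}{b|\lambda_1|}\Big\}.
$$
This function is bounded and continuous, vanishes on the imaginary axis, and is harmonic off the hyperbola (8). In the conformal coordinate $\arcsin(s/(b|\lambda_1|))$, its normal derivative jumps by $-1$ across that hyperbola. The Riesz representation theorem therefore gives
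$$
\int_{\mathbb R}G_{\mathbb H}\big(s,b|\lambda_1|\sin(\phi+iv)\big)\,dv=2\pi\vartheta_b(s).
$$
Thus $U=\pi\int_0^1b\,\vartheta_b\,db$. This function is continuous and at most $\pi\phi/2=\kappa$. Equality holds exactly when $s$ lies on or to the right of every hyperbola with $b<1$, that is, on $\mathbb H\setminus W$. This proves (7), an analogue of Newton's theorem that a homoeoid exerts no force in its cavity.

The function $G_W(\cdot,p)$ is obtained from $G_{\mathbb H}(\cdot,p)$ by subtracting the harmonic extension of its values on $\partial W$. Integration over $\Sigma$ gives $V=U-\kappa(1-u)$. Hence $\kappa u-V=\kappa-U$, which is positive on $W\cup\{0\}$.

Now let $d\ge3$. The map $(\xi_1,\xi_2)\mapsto\mu_\xi$ has Jacobian $2a_1\omega$. The image of $d\xi$ therefore has density at most
$$
\varrho(v)=\frac{v^{d-2}}{2a_1\omega\,(d-2)!\,a_3\cdots a_d}
$$
on the line $\operatorname{Re}p=v$. In the strip we have $u(s)=1-\operatorname{Re}s/a_+$. Integrating $G_W$ along a vertical line gives the one-dimensional Green function,
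$$
\int_{\mathbb R} G_W(s,v+iv')\,dv'=2\pi\big[v\,u(s)-(v-\operatorname{Re}s)_+\big].
$$
Since $\kappa=2\pi\int_0^{a_+}v\varrho(v)\,dv$, we obtain
$$
\kappa u(s)-V(s)\ge2\pi\int_0^{a_+}(v-\operatorname{Re}s)_+\,\varrho(v)\,dv .\qquad\square
$$

Next we compare these integrals with sums over the exponents. For $0<K\le\infty$, put $\Sigma_K=\Sigma\cap\{|\xi|<K\}$.

**Lemma 2.** *Let $G$ be $G_{\mathbb H}$ or $G_W$, and let $s$ range over a bounded subset of the corresponding domain. As $S\to\infty$, uniformly in $s$ and in the omitted index $j\in S\Sigma_K\cap\mathbb Z^d$,*
$$
S^{-d}\sum_{k\in S\Sigma_K\cap\mathbb Z^d,\ k\ne j}G(s,\mu_k/S)\ \ge\ \int_{\Sigma_K}G(s,\mu_\xi)\,d\xi+o(1).
$$
*Equality holds if $s=\mu_j/S$. The part of the sum or integral with $|\xi|\ge K'$ is $O(1/K')$ as $K'\to\infty$.*

*Proof.* The last statement concerns only $d=2$, since otherwise $\Sigma$ is bounded. For large $|p|$ we have $G(s,p)\le C/|p|$. For each $k_1$ there are at most $S^2/(4k_1)$ values of $k_2$. By symmetry, the tail of the sum is at most $C\sum_{k_1\ge K'S/2}S/k_1^2=O(1/K')$. The integral is bounded in the same way. We may thus assume $K<\infty$.

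Multiply $G(s,p)$ by a continuous cutoff that vanishes for $|s-p|\le\delta/2$ and equals $1$ for $|s-p|\ge\delta$. The resulting Riemann sums converge uniformly, with or without one omitted term. The removed part of $G$ is nonnegative and at most $\log(C/|s-p|)$. Its integral is $O(\delta^2\log(1/\delta))$, because the image of $d\xi$ has bounded density. Letting $\delta\to0$ proves the inequality.

For equality at $s=\mu_j/S$, it suffices to show that
$$
S^{-d}\sum_{0<|m|\le CS,\ |\mu_m|<\delta S}\log\frac{CS}{|\mu_m|}\le C\delta^2\log\frac1\delta+o(1).\tag{9}
$$
The real-linear map $\xi\mapsto\mu_\xi$ has a kernel of dimension $d-2$. By a volume comparison, for $1\le\ell\le CS$, an $\ell$-separated subset of $\{|\xi|\le CS,\ |\mu_\xi|\le v\}$ has at most
$$
C(1+v/\ell)^2(S/\ell)^{d-2}\tag{10}
$$
points. With $\ell=1$, summation over dyadic ranges proves (9) with $|\mu_m|$ replaced by $\max(1,|\mu_m|)$ in the logarithm. What remains is
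$$
\sum_{0<|m|\le CS}\log^+\frac1{|\mu_m|}=\int_0^\infty\#I_v\,dv,\qquad I_v=\{0<|m|\le CS:\ |\mu_m|<e^{-v}\}.
$$
Fix $\gamma>0$. Applying (A2) to differences shows that $I_v\cup\{0\}$ is $(v/\gamma)^{1/d}$-separated for $v\ge v_0(\gamma)$. In particular, $I_v$ is empty for $v>C\gamma S^d$ when $S$ is large. By (10), the last integral is at most
$$
Cv_0S^{d-2}+CS^{d-2}\int_0^{C\gamma S^d}(\gamma/v)^{(d-2)/d}\,dv\le Cv_0S^{d-2}+C\gamma S^d,
$$
with $C$ independent of $\gamma$. It is therefore $o(S^d)$. $\square$

The central estimate says that a function which is small along the decay is small in the whole ball.

**Proposition 1.** *Suppose that $\|g\|\le L^C$, and that $t\mapsto\int_t^{t+1}g(x(s))\,ds$ has norm at most $L^C\varepsilon$ in the space of square-integrable functions on $[0,L^2]$. Then, for each $r<R$,*
$$
\|g\|_{C^1(B_r)}\le(r/R)^{(1-o(1))N}.
$$

*Proof.* We may take $g$ scalar. Write $g(\Phi(w))=\sum\tilde g_kw^k$. By (2) and Cauchy's estimates, $|\tilde g_k|\le L^C$. Let $\mathbf 1=(1,\dots,1)$, and note that $\mu_{\mathbf 1}=\sum a_j>0$. By (5),
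$$
F(t):=e^{-\mu_{\mathbf 1}t}\int_{t_0+t}^{t_0+t+1}g(x(s))\,ds=\sum_{k\ge\mathbf 1}F_ke^{-\mu_kt},
$$
where
$$
F_{k+\mathbf 1}=\tilde g_k\,c_1^{k_1}\cdots c_d^{k_d}\int_0^1e^{-\mu_ks}\,ds .\tag{11}
$$
In particular $|F_k|\le L^C2^{-|k|}$. Consider the meromorphic function
$$
\mathcal F(s)=\sum_{k\ge\mathbf 1}\frac{F_k}{\mu_k-s}.
$$
On the imaginary axis it equals $\int_0^\infty e^{st}F(t)\,dt$, so there $|\mathcal F|\le L^C\varepsilon$. The unobserved times contribute only $L^Ce^{-cL^2}$ to this integral.

We choose $S\in[N-1,N]$ so that the poles keep away from the right boundary of $SW$. The gradient of $b$ is $O(|k|)$ within distance $1/2$ of $k\ge\mathbf 1$. Hence the distance from $\mu_k$ to that boundary is at least a constant times
$$
\delta_k(S)=\min(1,|S-b(k)|)/|k| .
$$
The integral of $\sum_k(2^{-|k|}/\delta_k(S))^{1/2}$ over $[N-1,N]$ is bounded independently of $N$. For some $S$ in this interval, therefore, $\sum_k2^{-|k|}/\delta_k(S)\le C$. For this $S$ we have $|\mathcal F|\le L^C$ on the right boundary, and the poles outside $SW$ contribute a bounded function in $SW$.

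Only finitely many $\mu_k$ with $k\ge\mathbf 1$ lie in $SW$, and they are distinct. Let $\Pi$ be the Blaschke product of $SW$ with these zeros, so that
$$
-\log|\Pi(s)|=\sum_{k\in S\Sigma\cap\mathbb Z^d}G_W(s/S,\mu_k/S).
$$
The function $\mathcal F\Pi$ is bounded and holomorphic in $SW$. The two-constants theorem gives $|\mathcal F\Pi|(s)\le L^C\varepsilon^{u(s/S)}$.

Let $s\to\mu_j\in SW$, and use $G_W\le G_{\mathbb H}$ for the factor vanishing at $\mu_j$. For $|j|\le N$, Lemma 2 and $L=\kappa N^d$ yield
$$
\log|F_j|\le-N^d\,(\kappa u-V)(\mu_j/S)+o(L).
$$

Fix $\delta>0$, let $|k|\le(1-\delta)N$, and take $j=k+\mathbf 1$. Then $\mu_j/S$ lies in a fixed compact subset of $W\cup\{0\}$, so $|F_j|\le e^{-cL}$ by Lemma 1. By (A3), the factor multiplying $\tilde g_k$ in (11) has modulus at least $e^{-CN}$. Since $N=o(L)$, we get $|\tilde g_k|\le e^{-cL/2}$.

Up to degree $(1-\delta)N$, the Taylor series of $g$ agrees with that of
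$$
\sum_{|k|\le(1-\delta)N}\tilde g_k\,\Phi^{-1}(x)^k .
$$
Cauchy's estimates on a fixed small ball show that this Taylor polynomial is at most $e^{-cL/2+CN}$ on $B_R$. By (2), the remaining terms of $g$ have $C^1(B_r)$ norm at most $L^C(r/R)^{(1-\delta)N}$. As $\delta$ is arbitrary, the proposition follows. $\square$

*Proof of Theorems 1 and 2.* For small $\varepsilon$, the trajectory and the record lie in a fixed ball $B_{r_0}$ with $r_0<R$. By (2), the Taylor polynomial of $f$ of degree $\lfloor L^2\rfloor$ differs from $f$ by at most $\varepsilon$ on that ball, and its norm is at most $\|f\|$. Using it as a competitor in (3) gives $J(\hat f)\le CL^2\varepsilon^2$.

Hence $\|\hat f\|\le CL$, and $\hat f$ has Lipschitz constant at most $CL$ on $B_{r_0}$. Replacing $y$ by $x$ in the residual of (3) changes it pointwise by at most $CL\varepsilon$. The new residual is $\int_t^{t+1}(f-\hat f)(x(s))\,ds$. Proposition 1 therefore applies to $g=\hat f-f$ and gives (i).

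For (ii), apply the implicit function theorem to a Poincaré map of $\Gamma$. For any $r\in(A,R)$, the orbit persists with the same stability type and moves by at most $C\|\hat f-f\|_{C^1(B_r)}$. Now let $r$ decrease to $A$.

For (iii), take a small ellipsoid defined by a quadratic Lyapunov function of $Df(0)$. For every field $C^1$-close to $f$, this ellipsoid is forward invariant and the flow in it contracts to an equilibrium. By compactness, all trajectories of $f$ from $\mathcal K$ are in its interior at a common finite time. By (i), the same holds for $\hat f$. $\square$

### 3.4 Limits valid for every method

Fix a hyperbolic cycle $\Gamma\subset B_R$. Choose $\eta>0$ so small that $\Gamma$ has a unique continuation $\tilde\Gamma$ for each real field $\tilde f$ with $\|\tilde f-f\|\le\eta$. Call such a field *compatible* if it has a trajectory $\tilde x$ with $|\tilde x(t)-x(t)|\le\varepsilon$ for all $t\ge0$. Define
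$$
E(\varepsilon)=\sup\{d_H(\tilde\Gamma,\Gamma):\ \tilde f\text{ compatible}\}.
$$
The record $y=x$ could have come from any compatible field. Thus **every method has worst-case error at least $E(\varepsilon)/2$** over these fields, even with an infinitely long record.

Under (A1)–(A3), Proposition 1 applies to $\tilde f-f$ and gives
$$
E(\varepsilon)\le(A/R)^{(1-o(1))N}.\tag{12}
$$
A record of a compatible field is also a record of $f$ with noise $2\varepsilon$, which changes only constants in the proof above. The estimator (3) therefore attains the bound (12) uniformly over all compatible fields.

The lower bounds use two tools. In both systems below, $f$ is polynomial, $R>1$, $|x(t)|<1$, and $\Gamma$ is the unit circle in the $(x_1,x_2)$-plane. Put $\rho=x_1^2+\dots+x_d^2$ and $P=(1,0,\dots,0)\in\Gamma$.

**Lemma 3.** *In this setting, fix $R'>R$. Let $g$ be a scalar holomorphic function with $|g|\le1$ on $B_{R'}$ and $|g(x(t))|\le\varepsilon$ for all $t\ge0$. Then $E(\varepsilon)\ge c|g(P)|$, with $c$ independent of $g$.*

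*Proof.* Multiply $g$ by a unimodular constant so that $g(P)\ge0$. Then replace it by $(g(x)+\overline{g(\bar x)})/2$, which is real at real points.

For a small fixed $c$, the map $\Psi(x)=x+c\rho(x)g(x)P$ is $C^1$-close to the identity on a ball slightly larger than $B_R$. It is thus invertible, and $\tilde f=(D\Psi\,f)\circ\Psi^{-1}$ satisfies $\|\tilde f-f\|\le\eta$. The trajectory $\Psi(x(t))$ shows that $\tilde f$ is compatible. Its cycle $\tilde\Gamma=\Psi(\Gamma)$ contains $(1+cg(P))P$, which is at distance $cg(P)$ from $\Gamma$. $\square$

The field $\tilde f$ has the same equilibrium and linear part as $f$. Knowing these exactly does not help.

**Lemma 4.** *Let $\mathcal C$ be an absolutely convex set of continuous functions on $[t_1,\infty)$ that vanish at infinity, and let $F$ be another such function. Suppose no member of $\mathcal C$ is uniformly within $\varepsilon$ of $F$. Then there is a complex measure $\nu$ on $[t_1,\infty)$, of total variation at most $e^L$, with $|\int F\,d\nu|\ge1$ and $|\int h\,d\nu|\le1$ for all $h\in\mathcal C$.*

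*Proof.* By the Hahn–Banach theorem, separate $F$ from the sum of $\mathcal C$ and the closed ball of radius $\varepsilon$. Represent the separating functional by a measure. $\square$

## 4 Single-DoF system: subcritical Hopf normal form

Let $z=x_1+ix_2$ and $z^*=x_1-ix_2$, so that $\rho=zz^*$, also for complex $x$. For $a,\omega>0$, consider
$$
\dot z=(-a+i\omega+a\rho)z,\qquad \dot z^*=(-a-i\omega+a\rho)z^*.\tag{13}
$$
The unit circle is a hyperbolic ULC, so $A=1$.

**Theorem 3.** *For system (13), every $R>1$ and every initial condition with $0<|x(0)|<1$,*
$$
\lim_{\varepsilon\to0}\frac{\log(1/E(\varepsilon))}{\sqrt{\log(1/\varepsilon)}}=\sqrt{\frac{2}{\pi\arcsin\zeta}}\;\log R .
$$
*The constant in Theorem 1 is therefore optimal for every damping ratio $\zeta\in(0,1)$.*

The variables $w=z/\sqrt{1-\rho}$ and $w^*=z^*/\sqrt{1-\rho}$ linearize (13). In particular, along the trajectory,
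$$
\sigma:=ww^*=\frac{\rho}{1-\rho}=\sigma_0e^{-2at}.
$$
Fix $R'>R$. We construct the function required by Lemma 3 as a product of two factors. One is small on the early part of the decay, and the other on the late part. The late factor determines the constant, so we start with it.

**Lemma 5.** *Fix $\gamma,\delta>0$ and put $m=\lceil(1+\gamma)N/2\rceil$. For small $\varepsilon$ there is a polynomial $g_1$ with $|g_1-\rho^m|\le\frac12$ on $B_{R'}$ and $|g_1(x(t))|\le\varepsilon$ for $t\ge t_1:=\delta\sqrt L$.*

*Proof.* Suppose this fails along a sequence $\varepsilon\to0$. Lemma 4 gives a measure $\nu$ on $[t_1,\infty)$, of variation at most $e^L$, such that
$$
\Big|\int\rho^m\,d\nu\Big|\ge1,\qquad\Big|\int q\,d\nu\Big|\le2\sup_{B_{R'}}|q|\tag{14}
$$
for every polynomial $q$ with $q(0)=0$. All integrands are evaluated at $x(t)$. Put $H(s)=\int e^{-Nst}\,d\nu(t)$. This function is holomorphic in $\mathbb H$, and
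$$
|H(s)|\le\exp\big(L-\delta\kappa^{-1/2}L\operatorname{Re}s\big).\tag{15}
$$

*Step 1: values at the exponents.* Fix $K$. For $k\in N\Sigma_K\cap\mathbb Z^2$, put $p_k=\mu_k/N$. The monomial $w^{k_1}(w^*)^{k_2}$ is bounded by $1$ on $B_{1/2}$. Its Taylor polynomial of degree $\lceil K'N\rceil$ is thus at most $e^{CN}$ on $B_{R'}$.

For $t\ge t_1$, the Taylor remainder at $x(t)$ is at most $2(Ce^{-at_1})^{K'N}$. This is below $e^{-L}$ if the constant $K'$ is large. Along the trajectory, the monomial equals $e^{-\mu_kt}$ times a constant of modulus at least $e^{-CN}$. Hence (14) gives
$$
|H(p_k)|\le e^{CN}=e^{o(L)}.
$$

*Step 2: values beyond the hyperbola.* Let $\Pi(s)=\prod_k(s-p_k)/(s+\bar p_k)$, and let $\Pi_k$ be this product without its $k$th factor. Interpolation at the $p_k$ gives
$$
H=\sum_kH(p_k)\frac{\Pi_k}{\Pi_k(p_k)}+\Pi\tilde H,\qquad \sup_{\mathbb H}|\tilde H|\le e^L+\sum_k\frac{|H(p_k)|}{|\Pi_k(p_k)|},
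$$
where the bound follows from the maximum principle. By Lemma 2 and (7), $|\Pi_k(p_k)|\ge e^{-L-o(L)}$. There are $O(N^2)$ nodes and $|\Pi|\le|\Pi_k|$, so
$$
|H(s)|\le e^{L+o(L)}\max_k|\Pi_k(s)| .
$$
Fix $X>\max\{2\sqrt\kappa/\delta,\,(1+\gamma)a\}$, and consider the compact set
$$
Z=\{s\in\mathbb H\setminus W:\ \operatorname{Re}s\le X\}.
$$
On $Z$ we have $U=\kappa$. Lemma 2 then gives $|\Pi_k|\le\exp(-L+O(L/K)+o(L))$ on $Z$. Since $K$ is arbitrary, $|H|\le e^{o(L)}$ on $Z$.

*Step 3: decay on the real axis.* The set $Z$ is bounded by an arc of the hyperbola, with vertex $a$, and by a segment of the line $\operatorname{Re}s=X$. By (15), $|H|\le e^{-L}$ for $\operatorname{Re}s\ge X$. The harmonic measure of the segment is bounded below on $[(1+\gamma)a,X]$. The two-constants theorem gives
$$
|H(s)|\le e^{-cL}\qquad\text{for all real }s\ge(1+\gamma)a .
$$

*Step 4: contradiction.* Expand $\rho^m=\sigma^m(1+\sigma)^{-m}$ in powers $\sigma^j$, $j\ge m$. The coefficients have modulus $\binom{j-1}{m-1}\le2^j$. Therefore
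$$
\Big|\int\rho^m\,d\nu\Big|\le\sum_{j\ge m}(2\sigma_0)^j\,|H(2aj/N)| .
$$
By Step 3, the terms with $j\le K'N$ sum to at most $e^{CN-cL}$. The others sum to at most $e^L\sum_{j>K'N}(2\sigma_0e^{-2at_1})^j$, which tends to zero for a large constant $K'$. This contradicts (14). $\square$

For the early factor we use the one-point case of the Ohsawa–Takegoshi theorem [14]. If $\varphi$ is plurisubharmonic on a ball $B$ and $\varphi(P)>-\infty$, then there is a holomorphic $g$ with
$$
g(P)=1,\qquad\int_B|g|^2e^{-2\varphi}\le C_B\,e^{-2\varphi(P)},\tag{16}
$$
where $C_B$ depends only on the ball. Inserting logarithmic singularities into such a weight is a standard technique in interpolation theory [15].

**Lemma 6.** *There is a constant $C$, independent of $\gamma$, with the following property. For each $\gamma>0$ there is $\delta>0$ such that, for small $\varepsilon$, some holomorphic $g_2$ satisfies*
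$$
g_2(P)=1,\qquad\sup_{B_{R'}}|g_2|\le e^{C\gamma\sqrt L},\qquad|g_2(x(t))|\le\varepsilon\quad(0\le t\le\delta\sqrt L).
$$

*Proof.* Put $\tau=\gamma\sqrt L$, $B=B_{2R'}$ and $B^\circ=B\setminus\{\rho(1-\rho)=0\}$. Constants in this proof do not depend on $\gamma$.

*Step 1: coordinates around the trajectory.* On $B^\circ$ define
$$
\alpha=\frac1{2i\omega}\log\frac{z/z^*}{z(0)/z^*(0)},\qquad\beta=-\frac1{2a}\log\frac\sigma{\sigma_0}.
$$
These read the time from the phase and from the amplitude, respectively. They are defined modulo $\pi/\omega$ and modulo $i\pi/a$, so $\operatorname{Im}\alpha$ and $\operatorname{Re}\beta$ are single-valued.

Fix $0<\ell<\frac14\min(1,\pi/\omega,\pi/a)$. Let $\mathcal T\subset B^\circ$ be the open set where some choice of branches gives $|\alpha-\beta|<2\ell$. That choice is unique, so $\alpha$ and $\beta$ are holomorphic on $\mathcal T$. At $x(t)$ both equal $t$.

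On the part of $\mathcal T$ where $\operatorname{Re}\alpha<0$, the quantity $|\sigma|$ is bounded below. Then so are $|\rho|$, $|z|$ and $|z^*|$. Consequently $|\operatorname{Im}\alpha|<Y$ there, for some constant $Y$.

*Step 2: a function that is large near the early trajectory.* Define
$$
h_0(v)=\log\frac1v-\frac{1-v^2}2\quad(0\le v\le1),\qquad h_0(v)=0\quad(v\ge1).
$$
Then $h_0\ge0$, and $\Delta h_0(|s|)\le2$ on $\mathbb C$ in the sense of distributions. Let $\Theta$ be the $C^1$ function that vanishes on $(-\infty,1]$, has $\Theta''=1$ on $[1,2]$, and is affine on $[2,\infty)$. On $\mathcal T$ put
$$
h=\min\Big\{4L,\ \ 5h_0\Big(\frac{|\alpha-\beta|}\ell\Big),\ \ \tau^2h_0\Big(\frac{|\alpha|}\tau\Big),\ \ \Theta\big(L^2\operatorname{Re}e^{\alpha/Y}\big)\Big\},\tag{17}
$$
omitting the last entry where $\operatorname{Re}\alpha\ge0$. For $-1<\operatorname{Re}\alpha<0$ that entry exceeds $4L$, so the two formulas agree there. Put $h=0$ on $B^\circ\setminus\mathcal T$. The support of $h$ lies in the part of $\mathcal T$ where
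$$
|\alpha-\beta|\le\ell,\qquad|\alpha|\le\tau,\qquad\operatorname{Re}\alpha\ge-2Y\log L .\tag{18}
$$

Each entry of (17) has complex Hessian at most $C(|d\alpha|^2+|d\beta|^2)$. For the second and third entries, this follows from $\Delta h_0(|s|)\le2$. For the last, $|\operatorname{Im}\alpha|<Y$ gives $|e^{\alpha/Y}|\le2\operatorname{Re}e^{\alpha/Y}$, so its Laplacian in $\alpha$ is at most $16/Y^2$.

*Step 3: the weight.* Let $C_0$ be a large constant. Define convex $C^1$ functions $\chi_1,\chi_2$ on $\mathbb R$ as follows.

- The function $\chi_1$ is even, $\chi_1(0)=0$, and $\chi_1''=C_0$ on $[-\tau-1,\tau+1]$.
- The function $\chi_2$ has $\chi_2''=C_0$ on $[-2Y\log L-1,\tau+1]$ and vanishes to the left of this interval.

Both are affine outside the stated intervals. Since $\log^2L=o(\tau)$, we have $\chi_1(v)\le C\tau|v|$ and $\chi_2(v)\le C\tau(1+v_+)$. Moreover, on $B^\circ$,
$$
|\operatorname{Im}\alpha|+(\operatorname{Re}\beta)_+\le C+C\log\big(4R'^2/|\rho|\big).
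$$
For a large constant $C_1$, the function
$$
\psi=\chi_1(\operatorname{Im}\alpha)+\chi_2(\operatorname{Re}\beta)+C_1\tau\log|\rho|
$$
is therefore plurisubharmonic and at most $C\tau$ on $B^\circ$. Near the set (18), its complex Hessian is $\frac{C_0}4(|d\alpha|^2+|d\beta|^2)$.

Put $\varphi=\psi-h$. Near the support of $h$, this is a maximum of plurisubharmonic functions, by the choice of $C_0$. Elsewhere it equals $\psi$. Hence $\varphi$ is plurisubharmonic on $B^\circ$. Being bounded above, it extends plurisubharmonically to $B$.

As $x\to P$ we have $\operatorname{Re}\beta\to-\infty$. Near $P$, therefore, $\varphi=\chi_1(\operatorname{Im}\alpha)+C_1\tau\log|\rho|$, and $\varphi(P)=0$.

*Step 4: the holomorphic function.* Take $g_2$ from (16). Since $\varphi\le C\tau$, the mean value inequality gives $|g_2|\le e^{C\tau}$ on $B_{R'}$.

Choose $\delta$ so that $\gamma^2h_0(2\delta/\gamma)\ge4$, and let $0\le t\le\delta\sqrt L$. Then $|x(t)|\ge e^{-O(\sqrt L)}$. On the ball of radius $e^{-L}$ about $x(t)$, both $\alpha$ and $\beta$ are thus within $e^{-L+O(\sqrt L)}$ of $t$. Every entry of (17) is at least $4L$ on this ball, so $\varphi\le C\tau-4L$ there. The ball has volume $ce^{-4L}$, and the mean value inequality gives
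$$
|g_2(x(t))|^2\le Ce^{4L}e^{2C\tau-8L}\le\varepsilon^2 .\qquad\square
$$

*Proof of Theorem 3.* Given $\gamma$, take $\delta$ and $g_2$ from Lemma 6, and then $g_1$ from Lemma 5. The function
$$
g=\frac{g_1g_2}{2R'^{\,2m}e^{C\gamma\sqrt L}}
$$
is bounded by $1$ on $B_{R'}$ and by $\varepsilon$ on the whole trajectory. Since $|g_1(P)|\ge\frac12$, Lemma 3 gives
$$
E(\varepsilon)\ge c\,R'^{\,-2m}e^{-C\gamma\sqrt L}.
$$
Take logarithms and divide by $N$. Let $\varepsilon\to0$, then $\gamma\to0$, and finally $R'\to R$. This gives $E(\varepsilon)\ge R^{-(1+o(1))N}$. The opposite inequality is (12). $\square$

## 5 Multi-DoF system: interacting modes

Let $d=2n$ with $n\ge2$. Put $z_j=x_{2j-1}+ix_{2j}$ and $z_j^*=x_{2j-1}-ix_{2j}$. In this section $a=(a_1,\dots,a_n)$ and $\omega=(\omega_1,\dots,\omega_n)$ list one decay rate and one positive frequency per mode. Consider
$$
\dot z_j=\Big(-a_j+i\omega_j+\sum_{l=1}^na_lz_lz_l^*\Big)z_j,\qquad 0<a_1<a_2<\dots<a_n,\tag{19}
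$$
together with the conjugate equations.

The basin of the equilibrium is the real unit ball. Its boundary contains the cycle $\Gamma=\{|z_1|=1,\ z_2=\dots=z_n=0\}$. The nontrivial Floquet exponents of $\Gamma$ are $2a_1$ and $a_1-a_j\pm i\omega_j$ for $j\ge2$, so it is a hyperbolic ULC with one unstable direction. We take $|x(0)|<1$ with every $z_j(0)\ne0$.

A vector $v\in\mathbb R^n$ is *badly approximable* if $|\langle p,v\rangle|\ge c|p|^{1-n}$ for all nonzero $p\in\mathbb Z^n$. Every basis of a real number field of degree $n$ has this property [16], so such vectors are dense.

**Theorem 4.** *If $a$ and $\omega$ are badly approximable, then for system (19), every $R>1$ and small $\varepsilon$,*
$$
\exp(-CL^{1/d})\le E(\varepsilon)\le\exp(-cL^{1/d}).
$$

*Proof.* From (19), $\dot\rho=-2(1-\rho)\sum_la_lz_lz_l^*$. Hence $w_j=z_j/\sqrt{1-\rho}$ and $w_j^*=z_j^*/\sqrt{1-\rho}$ linearize the system. Assumptions (A1)–(A3) hold, and (12) gives the upper bound. We turn to the lower bound.

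*Step 1: polynomials with simple time dependence.* Let $D$ be a large integer. For $p,q\in\mathbb Z^n$ with $|q_j|\le p_j$ and $|p|\le D$, let $M_{p,q}$ be the monomial $\prod_jw_j^{p_j+q_j}(w_j^*)^{p_j-q_j}$ divided by its value at $x(0)$. Then
$$
M_{p,q}(x(t))=e^{-Ds_{p,q}t},\qquad s_{p,q}=\frac2D\big(\langle p,a\rangle-i\langle q,\omega\rangle\big).
$$
The function $(1-\rho)^DM_{p,q}$ is a polynomial, bounded by $e^{CD}$ on $B_{R'}$. It vanishes at $P$ when $|p|<D$, and we call the corresponding exponents $s_{p,q}$ *nodes*. For $p=D\mathbf e_1$ and $q=0$, its value at $P$ is at least $e^{-CD}$, and its exponent is $s_0=2a_1$.

*Step 2: the nodes are dense near $s_0$.* For $Q\ge1$, consider the convex body
$$
\{v\in\mathbb R^n:\ |v|\le Q,\ |\langle v,a\rangle|\le Q^{1-n}\}.
$$
Its volume is bounded below. So is its first minimum with respect to $\mathbb Z^n$, because $a$ is badly approximable. By Minkowski's second theorem, its last minimum is bounded above. Thus, for every $v\in\mathbb R^n$, there is $p\in\mathbb Z^n$ with
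$$
|p-v|\le CQ,\qquad|\langle p-v,a\rangle|\le CQ^{1-n}.\tag{20}
$$
The same holds with $\omega$ in place of $a$.

Choose $\xi$ with positive entries and $\langle\xi,a\rangle=a_1$. Since $a_1$ is the smallest decay rate, $|\xi|<1$. For $|s-s_0|\le r_0$, take $Q=\delta D$ and use (20) to choose $p$ near $D\xi\operatorname{Re}s/s_0$ and $q$ near $-D\mathbf e_1\operatorname{Im}s/(2\omega_1)$.

If $r_0<s_0$ and $\delta$ are small constants, then $|q_j|\le p_j$ and $|p|<D$. Hence every point of the disc $|s-s_0|\le r_0$ lies within $CD^{-n}$ of a node.

*Step 3: a sampling inequality.* Put $K=4L/r_0^2$. Take $D=\lceil C_2L^{1/d}\rceil$, with $C_2$ so large that $CD^{-n}\le0.1K^{-1/2}$. Suppose $H$ is holomorphic in $\mathbb H$, that $|H|\le e^L$ there, and that $|H|\le1$ at the nodes. We claim that $|H(s_0)|\le2$. The argument is of the type used for sampling in Fock spaces [17].

Let $M$ be the maximum of $|H(s)|e^{-K|s-s_0|^2}$ on the disc, attained at $s_1$. We may assume $M>1$, which forces $|s_1-s_0|<r_0/2$. The function
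$$
H_1(v)=H(s_1+v)\exp\big(-K|s_1-s_0|^2-2K\overline{(s_1-s_0)}\,v\big)
$$
satisfies $|H_1(0)|=M$, and $|H_1(v)|\le eM$ for $|v|\le K^{-1/2}$. By Schwarz's lemma, $|H_1(v)|\ge0.6M$ for $|v|\le0.1K^{-1/2}$.

Some $v$ in this smaller disc makes $s_1+v$ a node, and for it $|H_1(v)|\le e^{K|v|^2}\le e^{0.01}$. Hence $M\le2$, which proves the claim.

*Step 4: the perturbation.* There are coefficients $\beta_{p,q}$, indexed by the nodes, with
$$
\sum|\beta_{p,q}|\le1,\qquad\Big|\tfrac13e^{-Ds_0t}-\sum\beta_{p,q}e^{-Ds_{p,q}t}\Big|\le\varepsilon\quad(t\ge0).
$$
Otherwise Lemma 4 would give a function $H(s)=\int e^{-Dst}\,d\nu$ that satisfies the hypotheses of Step 3 and has $|H(s_0)|\ge3$.

The polynomial
$$
(1-\rho)^D\Big(\tfrac13M_{D\mathbf e_1,0}-\sum\beta_{p,q}M_{p,q}\Big)
$$
has modulus at most $\varepsilon$ on the trajectory, at most $e^{CD}$ on $B_{R'}$, and at least $e^{-CD}$ at $P$. Divide it by $e^{CD}$ and apply Lemma 3. $\square$

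The same system shows that an arithmetic assumption such as (A2) is unavoidable.

**Proposition 2.** *For system (19) and all integers $p>q\ge1$, we have $E(\varepsilon)\ge e^{-Cp}$ whenever $\varepsilon\ge|pa_1-qa_2|$. The constant $C$ does not depend on $p$ or $q$.*

*Proof.* Consider the polynomial $(1-\rho)^p(M_{p\mathbf e_1,0}-M_{q\mathbf e_2,0})$. Its modulus is at most $e^{Cp}$ on $B_{R'}$ and at least $e^{-Cp}$ at $P$. Along the trajectory it is at most
$$
|e^{-2pa_1t}-e^{-2qa_2t}|\le|pa_1-qa_2|/a_1 .
$$
Normalize it and apply Lemma 3. $\square$

If $a_2/a_1$ is rational, then $E(0)>0$, so even a noiseless infinite record does not determine the ULC.

Suppose instead that $|pa_1-qa_2|\le e^{-Kp^d}$ has solutions for arbitrarily large $K$. At $\varepsilon=e^{-Kp^d}$ we get $E(\varepsilon)\ge\exp(-CK^{-1/d}L^{1/d})$, so no bound of the form $\exp(-cL^{1/d})$ can hold. The power $d$ in (A2) is thus the critical one.

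## 6 Discussion and conclusions

A single free decay of a generic analytic system determines its hyperbolic ULCs. The number of digits that can be guaranteed grows like the $d$th root of the number of accurate digits in the record. For one DoF the proportionality constant is now known exactly, and doubling the digits of the estimate asymptotically requires four times as many digits in the data.

Compared with the extrapolation of the logarithmic decrement, the advantages are:

- The estimate converges, from a fixed perturbation of any size, under arbitrary bounded noise.
- The error bound cannot be improved over the class considered. This holds with the exact constant for one DoF (Theorem 3), and with the exact power of $\log(1/\varepsilon)$ for any larger number of DoFs (Theorem 4).
- Modal interaction and beating are allowed, and the whole signal is used.
- For small noise, no cycle is reported in a given compact part of the basin of attraction.

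The limitations are:

- The results are asymptotic, and no numerical or experimental test was performed. The noise level at which they become effective is not quantified. It may be very small for weakly excited modes or close to a resonance.
- The full state must be measured, and the field must be analytic in a known complex ball containing the cycle. Delay equations, and non-smoothness between the record and the cycle, are not covered.
- Exact integer relations among the eigenvalues are excluded. Proposition 2 shows that some of them defeat every method, but it does not classify them all.
- For several DoFs, the constant (6) is not claimed to be optimal, and the lower bound is proved for a dense set of spectra.

Natural next steps are the exact constant for several DoFs, bounds at a prescribed noise level, and estimation from a single measured coordinate.
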